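# Optimal Rates for Learning Regularized Graphon Mean-Field Games with Unknown Graphons

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast a Nash Equilibrium (NE) of an entropy-regularized Graphon Mean-Field Game (GMFG) can be learned. For games whose best-response map contracts with factor $\kappa<1$, Zhang, Tan, Wang and Yang (2023) obtained the rate $\tilde O(T^{-1/3})$, plus the square root of the error of an estimation oracle. We prove three improvements. First, a variant of their algorithm converges at the rate $\kappa^T$, with an error linear in the oracle error and with no concentrability assumption. Second, the base $\kappa$ and the linear dependence are optimal, and without contraction no black-box algorithm has any rate. Third, contraction can be dropped when the model, including the graphon, belongs to a known class $\mathcal M$. From $L\gtrsim\log|\mathcal M|$ episodes of $N$ agents on a grid, we reach the equilibrium residual $O\big(N^{-1}+\sqrt{\log|\mathcal M|/(NL)}\big)$, which is minimax optimal.

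## 1 Introduction

A GMFG describes a continuum of agents who influence one another with strengths given by a graphon. Zhang et al. (2023) studied how to learn its NE when the graphon, the rewards and the transitions are all unknown. Their main theorem concerns an algorithm called GMFG-PPO, which queries an oracle for distribution flows and action-value functions with errors $\varepsilon_\mu$ and $\varepsilon_Q$. Under Lipschitz, contraction and concentrability assumptions, its averaged iterates have error

$$O\big(T^{-1/3}\sqrt{\log T}\big)+O\big(\varepsilon_\mu+\sqrt{\varepsilon_Q+\varepsilon_\mu}\big).$$

Combining this with regression on $N$ sampled agents, they reach accuracy $\varepsilon$ from $\tilde O(\varepsilon^{-11})$ trajectories when the positions of the agents are known.

Geometric convergence under contraction is classical if exact best responses are available. We therefore ask for more: the best rate per oracle call, the best sample complexity, and whether contraction is needed at all.

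**Main Contributions.** Table 1 summarizes the results.

- We add a gate to GMFG-PPO that decides when the flow may move. After a burn-in, the error is $O(\kappa^T+\varepsilon_\mu+\varepsilon_Q)$, with one policy evaluation per iteration (Theorem 1).
- We show that no black-box algorithm improves the base $\kappa$ or the linear dependence on $\varepsilon_Q$. We also show that Theorem 1 has no analogue without contraction (Theorem 2).
- We design an algorithm for sampled agents that needs neither contraction nor monotonicity (Theorem 3). Its rate is optimal for known grid positions, and optimal up to $\sqrt{\log N}$ for unknown grid positions (Theorem 4).

**Table 1.** Orders of magnitude. The last three rows count the trajectories needed for accuracy $\varepsilon$ with a fixed finite model class.

| Quantity | Zhang et al. (2023) | This paper | Lower bound |
|---|---|---|---|
| Error after $T$ iterations | $T^{-1/3}$ | $\kappa^T$ | $\theta^T$, for each $\theta<\kappa$ |
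| Effect of oracle errors | $\varepsilon_\mu+\sqrt{\varepsilon_Q+\varepsilon_\mu}$ | $\varepsilon_\mu+\varepsilon_Q$ | $\varepsilon_Q$ |
| Known grid positions | $\varepsilon^{-11}$ | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ |
| Known random positions | $\varepsilon^{-11}$ | $\varepsilon^{-2}$ | $\varepsilon^{-2}$ |
| Unknown grid positions | $\varepsilon^{-19}$ | $\varepsilon^{-3}\log(1/\varepsilon)$ | $\varepsilon^{-3}$ |

**Paper Outline.** Section 2 reviews earlier work, and Section 3 sets up the game. Section 4 treats the oracle model, and Section 5 treats sampled agents. Section 6 lists what remains open. All proofs are in the appendices.

## 2 Related Work

Under contraction, fixed-point iteration converges geometrically (Cui and Koeppl, 2021; Anahtarci et al., 2023), and recent work refines the conditions for contraction (Aydın and Başar, 2026). Computing each best response by $H$ policy evaluations, where $H$ is the horizon, gives the rate $\kappa^{T/H}$. Yardim et al. (2023) obtain a geometric rate for policy mirror ascent when its own update map contracts. Ocello et al. (2025) analyze a nested trust-region method. For monotone games, Dong et al. (2024) and Isobe et al. (2025) prove last-iterate rates. We know of no earlier result that identifies the optimal rate per oracle call.

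Our upper bound combines the analysis of approximate policy iteration (Bertsekas and Tsitsiklis, 1996) with the quadratic convergence of regularized policy iteration (Cen et al., 2022). Our oracle lower bounds use the resisting-oracle method of Nemirovski and Yudin (1983). Park and Ryu (2022) give exact lower bounds for contractions in Hilbert space. The non-contractive example adapts ideas of Lin and Sternfeld (1985) and Hirsch et al. (1989).

The closest statistical result is that of Huang, He and Krause (2024). They learn unregularized games with finitely many types, without contraction, from $\tilde O(\varepsilon^{-2}\dim\cdot\log^3|\mathcal M|)$ trajectories, where $\dim$ is an eluder dimension. We borrow two of their ideas: each candidate model is evaluated at its own flow, and the learner plays a fixed point of a consensus among the candidates. Our consensus is a weighted median, in the spirit of weighted majority (Littlestone and Warmuth, 1994). It yields a single power of $\log|\mathcal M|$ and the full gain from observing $N$ agents at once. We use regularization and a coverage coefficient in place of the eluder dimension, so neither result contains the other. Fast rates due to regularization are known for a single agent (Tiapkin et al., 2023).

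**Notations.** We write $\|\cdot\|_1$ for the total mass of the absolute value of a signed measure, and $\mathrm{TV}(p,q)=\frac12\|p-q\|_1$. For $q\in\mathbb R^{\mathcal A}$, the distribution $\sigma(q)$ is proportional to $\exp(q/\lambda)$. Integrals over agents run over $(0,1]$. All functions are measurable.

## 3 Preliminaries

Fix a compact state space $\mathcal S$, a finite action set $\mathcal A$, a horizon $H$, an initial law $\mu_1$ and a regularization parameter $\lambda>0$. A game $M=(P,r,W)$ consists of transition kernels $P_h(\cdot\mid s,a,z)$, rewards $r_h(s,a,z)\in[0,1]$, and symmetric graphons $W_h$ with values in $[0,1]$.

A flow $\nu=(\nu_h^\alpha)$ assigns a state distribution to each agent $\alpha$ and step $h$. It gives agent $\alpha$ the aggregates

$$z_h^\alpha(\nu)=\int W_h(\alpha,\beta)\,\nu_h^\beta\,d\beta .$$

Substituting these into $P_h$ and $r_h$ defines a Markov decision process (MDP), in which a policy $\pi$ earns $r_h-\lambda\log\pi_h(a\mid s)$ at step $h$. We write $\mathbb E^\alpha_{\pi,\nu}$ for expectation in this MDP. Its value functions are $V_h^{\pi,\nu}$ and $Q_h^{\pi,\nu}=r_h+P_hV_{h+1}^{\pi,\nu}$, and the optimal ones are $V_h^\nu$ and $Q_h^\nu$. The agent index is omitted when it is clear.

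The best response to $\nu$ is $\Gamma_1(\nu)=\sigma(Q^\nu)$. The flow $\Gamma_2(\pi)$ is the unique $\mu$ in which $\mu_h^\alpha$ is the law of $s_h$ under $\mathbb E^\alpha_{\pi,\mu}$. An NE is a pair with $\pi^*=\Gamma_1(\mu^*)$ and $\mu^*=\Gamma_2(\pi^*)$. As in Zhang et al. (2023), we use the distances

$$d(\nu,\nu')=\int\sum_h\|\nu_h^\alpha-\nu_h'^\alpha\|_1\,d\alpha,\qquad D(\pi,\pi')=\int\sum_h\mathbb E_{\mu_h^{*,\alpha}}\|\pi_h^\alpha-\pi_h'^\alpha\|_1\,d\alpha .$$

When the NE need not be unique, we use the *residual* and the *exploitability*. With $\mu=\Gamma_2(\pi)$, they are

$$\mathrm{Res}(\pi)=\int\sum_h\mathbb E_{\mu_h^\alpha}\|\pi_h^\alpha-\Gamma_1(\mu)_h^\alpha\|_1\,d\alpha,\qquad \mathrm{Expl}(\pi)=\int\mathbb E_{\mu_1}\big[V_1^{\mu}-V_1^{\pi,\mu}\big]\,d\alpha .$$

**Assumption 1 (Lipschitz model).** For all $h,s,a,z,z'$,

$$|r_h(s,a,z)-r_h(s,a,z')|\le L_r\|z-z'\|_1,\qquad \mathrm{TV}\big(P_h(\cdot\mid s,a,z),P_h(\cdot\mid s,a,z')\big)\le L_P\|z-z'\|_1 .$$

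We put $\Lambda=L_r+H(1+\lambda\log|\mathcal A|)L_P$.

## 4 Learning Algorithm for GMFG

The next two assumptions are taken from Zhang et al. (2023). We do not use their concentrability assumption.

**Assumption 2 (Contraction).** An NE exists. There are $d_1,d_2>0$ with $\kappa=d_1d_2<1$ such that

$$D(\Gamma_1(\nu),\Gamma_1(\nu'))\le d_1\,d(\nu,\nu'),\qquad d(\Gamma_2(\pi),\Gamma_2(\pi'))\le d_2\,D(\pi,\pi').$$

**Assumption 3 (Oracle).** The oracle returns the flows $\hat\Gamma_2(\pi)$ and the action-value functions $\hat Q^{\pi,\nu}$ of an estimated model $(\hat P,\hat r,\hat W)$. For all $\pi,\tilde\pi,\nu,\alpha,h$,

$$d(\hat\Gamma_2(\pi),\Gamma_2(\pi))\le\varepsilon_\mu,\qquad \mathbb E^\alpha_{\tilde\pi,\nu}\max_a\big|\hat Q_h^{\pi,\nu}-Q_h^{\pi,\nu}\big|(s_h,a)\le\varepsilon_Q .$$

### 4.1 Design of the Gated GMFG-PPO Algorithm

GMFG-PPO moves the flow slowly so that the policy can follow it. We instead take full steps, and hold the flow fixed whenever it has recently moved too far.

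> **Algorithm 1: Gated GMFG-PPO** (threshold $\omega_0$; arbitrary $\pi_1$ and $\nu_1$)
>
> For $t=1,\dots,T$:
> 1. Set $\pi_{t+1}=\sigma(\hat Q^{\pi_t,\nu_t})$.
> 2. If $t>H$ and $\omega_t:=\max_{t-H\le u\le t}d(\nu_u,\nu_t)\le\omega_0$, set $\nu_{t+1}=\hat\Gamma_2(\pi_{t+1})$ and record $(\pi_{t+1},\nu_{t+1})$. Otherwise set $\nu_{t+1}=\nu_t$.
>
> Output the last recorded pair $(\hat\pi,\hat\nu)$.

Line 1 is the mirror descent step of GMFG-PPO with an infinite stepsize. The policy lags behind the best response by only $O(\omega_t^2)$. The lag therefore leaves the contraction factor intact, and the gate eventually stays open.

### 4.2 Convergence Analysis

**Theorem 1.** *Let Assumptions 1–3 hold, and put $K=2d_2H^6\Lambda^2/\lambda^2$. Choose $\omega_0\in(0,1]$ with $16K\omega_0\le(1-\kappa)\kappa^{H+1}$, and let*

$$T_0=(H+1)\left\lceil H+\frac{\log(16H/\omega_0)}{\log(1/\kappa)}\right\rceil .$$

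*For every $T\ge T_0$, the output of Algorithm 1 satisfies*

$$\max\big\{d(\hat\nu,\mu^*),\ d_2D(\hat\pi,\pi^*)\big\}\le 4H\kappa^{T-T_0}+\frac{4}{1-\kappa}\Big(\varepsilon_\mu+\frac{4d_2H^4}{\lambda}\,\varepsilon_Q\Big).$$

The algorithm does not need to know $\varepsilon_\mu$ or $\varepsilon_Q$. If $\kappa$ and $K$ are unknown, the choice $\omega_0=1/T$ is valid for large $T$ and gives the rate $\kappa^{T-O(\log T)}$.

### 4.3 Lower Bounds

A *black-box algorithm* is any adaptive, possibly randomized procedure that sees the game only through the oracle. It may make $T$ action-value calls and any number of flow calls, and it outputs a policy $\hat\pi$.

**Theorem 2.** *Let $0<\theta<\kappa<1$. There are constants $c,L_r>0$, depending only on $(\theta,\kappa,\lambda)$, with the following property. For every $T$ and every black-box algorithm, each statement below holds, with probability at least $1/2$, on some game with $H=|\mathcal A|=2$ that satisfies Assumption 1 with this $L_r$ and $L_P=0$.*

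*(a) The oracle is exact, Assumption 2 holds with $(d_1,d_2)=(\kappa,1)$, and $D(\hat\pi,\pi^*)\ge c\,\theta^T$.*

*(b) Assumption 3 holds with $\varepsilon_\mu=0$ and any prescribed $\varepsilon_Q$, Assumption 2 holds with $(d_1,d_2)=(\kappa,1)$, and*

$$D(\hat\pi,\pi^*)\ge\min\Big\{\frac12,\ \tanh\frac1{2\lambda},\ \frac{3\varepsilon_Q}{4\lambda(1-\kappa)}\Big\}.$$

*(c) The oracle is exact, an NE exists, and $\mathrm{Res}(\hat\pi)\ge c$.*

Parts (a) and (b) show that the base $\kappa$ and the term $\varepsilon_Q/(\lambda(1-\kappa))$ in Theorem 1 are optimal. Part (c) shows that Assumption 2 cannot simply be deleted. The next section removes it by using a model class.

## 5 Learning From Sampled Agents

### 5.1 Dataset Collection

The learner observes $N$ fixed agents $\xi_1,\dots,\xi_N$ over a total of $L$ episodes. In episode $t$ the population plays $\pi_t$. The observed agents form a null set, so they may follow a behavior policy without changing the flow. The learner sees their independent trajectories $(s_h,a_h,r_h,s_{h+1})_{h\le H}$. It never sees a flow and never imposes one.

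Let $C_b$ be a coverage constant: in the true MDP of each observed agent in each episode, the law of $(s_h,a_h)$ under any policy is at most $C_b$ times its law under the behavior policy. Uniform behavior always gives $C_b\le|\mathcal A|^H$.

We also fix a partition of $(0,1]$ into finitely many intervals, called *cells*, such that each cell $I$ contains at least $N|I|/2$ observed agents. We put $\rho=\sum_I|I|^2$. The partition is used only in the analysis.

### 5.2 Assumptions on the Model Class

The learner is given a finite class $\mathcal M$ of games. The true game $M^*$ need not belong to it.

**Assumption 4.** Every game in $\mathcal M\cup\{M^*\}$ satisfies Assumption 1. In addition:

1. $|W_h(\alpha,\beta)-W_h(\alpha',\beta)|\le L_W|\alpha-\alpha'|$ whenever $\alpha$ and $\alpha'$ lie in the same cell.
2. There is a known map $\Phi$ from $\mathcal S$ to a finite-dimensional Euclidean unit ball such that any two step-$h$ transition laws $p,p'$ of these games satisfy $\mathrm{TV}(p,p')\le L_\Phi\|\mathbb E_p\Phi-\mathbb E_{p'}\Phi\|$.

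The second condition holds for finite state spaces. It also holds in the model of Zhang et al. (2023), where the next state is a regression function plus a noise whose shifts are Lipschitz in total variation. There $\Phi(s)$ is a multiple of $s$.

For a game $M$ and a population policy $\pi$, consider the MDP of agent $\alpha$ in $M$ against the flow $\Gamma_2^M(\pi)$. Let $Q^M[\pi]$ be its optimal action-value function. Let $y_h^M[\pi](\alpha,s,a)$ be its conditional mean of $Y_h=(r_h,\Phi(s_{h+1}))$. The approximation error is

$$\epsilon_{\rm app}=\min_{M\in\mathcal M}\ \sup_{\pi,h,\alpha,s,a}\big\|y_h^M[\pi]-y_h^{M^*}[\pi]\big\| .$$

Infinite classes, such as the kernel classes of Zhang et al. (2023), are handled by covering. If some member of $\mathcal M$ is uniformly within $\epsilon$ of $M^*$ in rewards, transitions and graphons, then $\epsilon_{\rm app}=O(\epsilon)$ by Lemma A.3.

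### 5.3 The Median Response Algorithm

For a probability vector $w$ on $\mathcal M$, the weighted median of numbers $(x^M)$ is

$$\operatorname{med}_w x^M=\min_{G:\,w(G)\ge1/2}\ \max_{M\in G}x^M .$$

We apply it to functions pointwise.

> **Algorithm 2: Median Response** (uniform initial weights $w_1$)
>
> For $t=1,\dots,L$:
> 1. Find $q_t$ with $q_t=\operatorname{med}_{w_t}Q^M[\sigma(q_t)]$, and set $\pi_t=\sigma(q_t)$.
> 2. Run one episode in which the population plays $\pi_t$.
> 3. Set $w_{t+1}(M)\propto w_t(M)\exp\Big(-\frac18\sum_{i,h}\big\|Y_h^i-y_h^M[\pi_t](\xi_i,s_h^i,a_h^i)\big\|^2\Big)$.

If most of the weight predicts episode $t$ well, then $\pi_t$ is nearly a best response to itself. If not, the weight of the best model grows. The second case can occur only rarely.

**Theorem 3.** *Let Assumption 4 hold. Then Line 1 always has a solution. Let $\delta,\zeta\in(0,1)$ and*

$$\ell=\log(4|\mathcal M|/\delta^2)+NLH\epsilon_{\rm app}^2 ,$$

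*and suppose that $L\ge8\ell/\zeta$. With probability at least $1-\delta$, all but at most $\zeta L$ episodes satisfy*

$$\mathrm{Res}(\pi_t)\le C\Big(\rho+\sqrt{\frac{C_b\,\ell}{\zeta NL}}\Big),\qquad \mathrm{Expl}(\pi_t)\le C\Big(\rho+\frac{C_b\,\ell}{\zeta NL}\Big).$$

*The constant $C$ is polynomial in $H,1/\lambda,\Lambda,L_P,L_W$ and $L_\Phi$.*

A uniformly chosen iterate thus meets both bounds with probability at least $1-\delta-\zeta$.

Under contraction we can also recover the NE with high probability. Let $\bar\pi_h^\alpha(\cdot\mid s)$ minimize $\sum_t\|p-\pi_{t,h}^\alpha(\cdot\mid s)\|_1$ over distributions $p$. Give each flow $\Gamma_2^M(\pi_t)$ the weight $w_t(M)/L$. Among these flows, let $\bar\nu$ be the center of a smallest closed $d$-ball of weight greater than $1/2$.

**Corollary 1.** *Suppose also that $M^*$ satisfies Assumption 2 and that $L\ge32\ell$. With probability at least $1-\delta$,*

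$$D(\bar\pi,\pi^*)+d(\bar\nu,\mu^*)\le\frac{C(1+d_1)(1+2L_P)^H}{1-\kappa}\Big(\rho+\sqrt{\frac{C_b\,\ell}{NL}}\Big).$$

### 5.4 Known and Unknown Positions

For Lipschitz graphons, these results cover the three sampling schemes of Zhang et al. (2023).

- **Known grid positions.** The cells $((i-1)/N,i/N]$ give $\rho=1/N$.
- **Known random positions.** Take $\max\{1,\lfloor N/(8\log(N/\delta))\rfloor\}$ equal cells. By the Chernoff bound, they all contain enough agents with probability at least $1-\delta$. Hence $\rho=O(\log(N/\delta)/N)$.
- **Unknown grid positions.** As in their Section 6.2, the learner addresses an agent through the observed agent of its cell and its offset within that cell. In these labels, the true game has its grid cells permuted. We apply Theorem 3 to all such permutations of the games in $\mathcal M$. Then $\rho=1/N$, and $\ell$ grows by at most $N\log N$. For a fixed class, the residual is $O(N^{-1}+\sqrt{\log N/L})$.

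**Theorem 4.** *Let $H=|\mathcal A|=2$ and $1\le k\le NL$. There is a constant $c>0$, depending only on $\lambda$, with the following property. For each bound below there is a class of at most $2^k$ games, satisfying Assumptions 2 and 4 with absolute constants, on which every learner suffers that bound with probability at least $1/7$ for some true game in the class.*

*(a) For known grid positions,*

$$\min\{\mathrm{Res}(\hat\pi),D(\hat\pi,\pi^*)\}\ge c\Big(\frac1N+\sqrt{\frac{k}{NL}}\Big),\qquad \mathrm{Expl}(\hat\pi)\ge c\Big(\frac1N+\frac k{NL}\Big).$$

*The terms involving $k$ are lower bounds for arbitrary positions.*

*(b) For unknown grid positions and some assignment of the positions,*

$$\min\{\mathrm{Res}(\hat\pi),D(\hat\pi,\pi^*)\}\ge c\,(N^{-1}+L^{-1/2}).$$

These bounds hold even if the learner may impose flows. For $L\gtrsim\log|\mathcal M|$, the dependence of Theorem 3 on $N$, $L$ and $\log|\mathcal M|$ is therefore optimal on the known grid.

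## 6 Conclusion

In the oracle model, the optimal rate has base $\kappa$, and some structural assumption is necessary. With a model class, contraction is unnecessary, and the minimax rate is attained without it.

Three limitations remain. Algorithm 2 solves a fixed-point problem in each episode, and we do not claim that it is computationally efficient. We have not shown that its requirement $L\gtrsim\log|\mathcal M|$ is necessary. Finally, we have not optimized the burn-in $T_0$ or the dependence on $H$, which can be exponential in Section 5.

## Appendix A: Supporting Lemmas

Let $\operatorname{lse}(q)=\lambda\log\sum_ae^{q(a)/\lambda}$, and let $\mathcal H$ denote entropy. Then $V_h^\nu=\operatorname{lse}(Q_h^\nu)$ and

$$\operatorname{lse}(q)-\langle p,q\rangle-\lambda\mathcal H(p)=\lambda\,\mathrm{KL}(p\|\sigma(q)).\tag{1}$$

Consequently,

$$V_h^\nu-V_h^{\pi,\nu}=\lambda\,\mathrm{KL}\big(\pi_h\|\sigma(Q_h^\nu)\big)+\big\langle\pi_h,P_h(V_{h+1}^\nu-V_{h+1}^{\pi,\nu})\big\rangle .\tag{2}$$

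So $\mathrm{Expl}$ is obtained from $\mathrm{Res}$ by replacing the $\ell_1$ distance with $\lambda\,\mathrm{KL}$.

**Lemma A.1.** *If $x=\|q-q'\|_\infty$, then $\|\sigma(q)-\sigma(q')\|_1\le x/\lambda$ and $\lambda\,\mathrm{KL}(\sigma(q')\|\sigma(q))\le\min\{2x,\ x^2/(2\lambda)\}$.*

*Proof.* Put $p=\sigma(q)$, $p'=\sigma(q')$ and $y=\|p-p'\|_1\le2$. We have

$$\lambda\mathrm{KL}(p\|p')+\lambda\mathrm{KL}(p'\|p)=\langle p-p',q-q'\rangle\le xy .$$

By Pinsker's inequality, each term on the left is at least $\lambda y^2/2$. Hence $y\le x/\lambda$ and $\lambda\mathrm{KL}(p'\|p)\le xy-\lambda y^2/2$. ∎

**Lemma A.2.**

*(i) If the aggregates $(z_h)$ of an agent are replaced by $(z_h')$, its action-value functions change by at most $\Lambda\sum_h\|z_h-z_h'\|_1$. This holds both for a fixed policy and for the optimal one.*

*(ii) Under a common policy in two MDPs with kernels $P$ and $P'$, the laws of $s_h$ differ in total variation by at most $\sum_{m<h}\mathbb E\,\mathrm{TV}(P_m,P_m')$. The expectation may be taken in either MDP.*

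*(iii) $Q_h^\nu$ and $V_h^\nu$ take values in intervals of length $H$ that do not depend on the game, the agent or the flow.*

*Proof.* All value functions lie in $[0,H(1+\lambda\log|\mathcal A|)]$, so (i) follows by backward induction from Assumption 1. For (ii), couple the two chains until they first differ. For (iii), induction gives $V_h^\nu\in(H-h+1)\lambda\log|\mathcal A|+[0,H-h+1]$, and similarly for $Q_h^\nu$. ∎

**Lemma A.3.** *Let two games satisfy Assumption 1. Suppose that their graphons, and their kernels in total variation, differ pointwise by at most $\epsilon$. Let $\mu$ and $\mu'$ be their flows under $\pi$ and $\pi'$. With $C_F=H(1+2L_P)^H$,*

$$d(\mu,\mu')\le C_F\Big(\int\sum_h\mathbb E_{\mu_h^\alpha}\|\pi_h^\alpha-\pi_h'^\alpha\|_1\,d\alpha+2H(1+L_P)\epsilon\Big).$$

*Proof.* Put $\Delta_h=\int\|\mu_h^\alpha-\mu_h'^\alpha\|_1d\alpha$, so that $\Delta_1=0$. The step-$h$ aggregates differ by at most $\Delta_h+\epsilon$. Therefore

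$$\Delta_{h+1}\le\Delta_h+\int\mathbb E_{\mu_h^\alpha}\|\pi_h^\alpha-\pi_h'^\alpha\|_1\,d\alpha+2\epsilon+2L_P(\Delta_h+\epsilon).$$

Iterating and summing over $h$ proves the claim. ∎

## Appendix B: Proof of Theorem 1

We first control the oracle error under every reachable distribution. We then bound the lag of the policy, first linearly and then quadratically. Finally, we solve the resulting recursion.

In Steps 1–3, fix an agent $\alpha$ and a time $t>H$. Write $\omega=\omega_t$, and let unadorned value functions refer to the MDP induced by $\nu_t$. Denote its optimal ones by $V^\circ$ and $Q^\circ$.

**Step 1: Remove the need for concentrability.** For functions $v\ge0$ on $\mathcal S$, define

$$\|v\|_{(h)}=\sup_{\tilde\pi,\nu}\mathbb E^\alpha_{\tilde\pi,\nu}v(s_h),\qquad(\mathcal T_hv)(s)=\max_a\int v\,dP_h\big(\cdot\mid s,a,z_h^\alpha(\nu_t)\big).$$

The law of $s_h$ depends only on the policy and the flow before step $h$. We may therefore splice any $(\tilde\pi,\nu)$ before step $h$ with the greedy action and with $\nu_t$ at step $h$. This gives $\|\mathcal T_hv\|_{(h)}\le\|v\|_{(h+1)}$.

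Both $\hat Q_h^{\pi,\nu}$ and $Q_h^{\pi,\nu}$ depend on $\nu$ only through steps $h,\dots,H$. Applying Assumption 3 to spliced flows gives

$$\Big\|\max_a\big|\hat Q_h^{\pi,\nu}-Q_h^{\pi,\nu}\big|\Big\|_{(h)}\le\varepsilon_Q\quad\text{for all }\pi,\nu.\tag{3}$$

For a function $v$ at step $h$, write $v\preceq n$ if $v\le n\Lambda\omega+v'$ for some $v'\ge0$ with $\|v'\|_{(h)}\le n\varepsilon_Q$. Such bounds add, and $\mathcal T_h$ preserves them.

**Step 2: Bound the lag linearly.** For $t-H\le u\le t$, put $\hat Q_u=\hat Q^{\pi_u,\nu_u}$ and $e_{u,h}=\max_a|\hat Q_{u,h}-Q_h^{\pi_u}|$. By (3) and Lemma A.2(i), $e_{u,h}\preceq1$. Define $S_{u,H+1}=0$ and $S_{u,h}=e_{u,h}+\mathcal T_hS_{u,h+1}$. Then $S_{u,h}\preceq H-h+1$.

By (1) and Lemma A.1,

$$\operatorname{lse}(Q_h^{\pi_u})-V_h^{\pi_{u+1}}\le2e_{u,h}+\big\langle\pi_{u+1,h},P_h(V_{h+1}^{\pi_u}-V_{h+1}^{\pi_{u+1}})\big\rangle .$$

Since $V_{h+1}^{\pi_u}\le\operatorname{lse}(Q_{h+1}^{\pi_u})$, backward induction shows that the left side is at most $2S_{u,h}$.

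Let $g_{u,h}=V_h^\circ-V_h^{\pi_u}\ge0$. We have $\operatorname{lse}(Q_h^\circ)-\operatorname{lse}(Q_h^{\pi_u})\le\mathcal T_hg_{u,h+1}$, and hence

$$g_{u+1,h}\le\mathcal T_hg_{u,h+1}+2S_{u,h}.$$

Starting from $g_{u,H+1}=0$, induction gives $g_{u,h}\preceq(H-h+1)(H-h+2)$ for $t-h+1\le u\le t$. Therefore

$$\max_a|\hat Q_{t-1,h}-Q_h^\circ|\le e_{t-1,h}+\mathcal T_hg_{t-1,h+1}\preceq H^2 .\tag{4}$$

**Step 3: Bound the lag quadratically.** If $0\le x\le c+v$ with $c,v\ge0$, then $\min\{2x,x^2/(2\lambda)\}\le2c^2/\lambda+4v$. This follows by treating the cases $v\le c$ and $v>c$ separately. So (4) and Lemma A.1 give

$$\big\|\lambda\,\mathrm{KL}(\pi_{t,h}\|\sigma(Q_h^\circ))\big\|_{(h)}\le2H^4\Lambda^2\omega^2/\lambda+4H^2\varepsilon_Q .$$

By (2), $\|g_{t,h+1}\|_{(h+1)}$ is at most $H-1$ times this bound. Together with (3), this yields

$$\Big\|\max_a|\hat Q_{t,h}-Q_h^\circ|\Big\|_{(h)}\le2H^5\Lambda^2\omega^2/\lambda+4H^3\varepsilon_Q .$$

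The law $\mu_h^{*,\alpha}$ is among those in the definition of $\|\cdot\|_{(h)}$. Applying Lemma A.1, summing over $h$ and integrating over $\alpha$, we obtain

$$d_2D(\pi_{t+1},\Gamma_1(\nu_t))\le K\omega_t^2+4d_2H^4\varepsilon_Q/\lambda .\tag{5}$$

**Step 4: Solve the recursion.** Put $B=\varepsilon_\mu+4d_2H^4\varepsilon_Q/\lambda$, $b=2B/(1-\kappa)$ and $R=8H\kappa^{-H}$. Let $(\pi^{(k)},\nu^{(k)})$ be the $k$-th recorded pair, with $\nu^{(0)}=\nu_1$. Set $E_0=2H$ and $E_k=d_2D(\pi^{(k)},\pi^*)+\varepsilon_\mu$ for $k\ge1$. Then $d(\nu^{(k)},\mu^*)\le E_k$.

At any time when exactly $k$ pairs have been recorded, $\omega_t\le2\max_{(k-H)_+\le j\le k}E_j$. At the time of the next record, $\omega_t\le\omega_0$. By (5) and Assumption 2,

$$E_{k+1}\le\kappa E_k+K\omega_t^2+B .$$

Define $c_0=2H$ and $c_{k+1}=c_k+2K\kappa^{-k-1}\min\{\omega_0,R\kappa^k\}^2$. Splitting the sum at the point where $R\kappa^k$ falls below $\omega_0$ gives two geometric series, so

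$$c_k\le2H+\frac{4K\omega_0R}{\kappa(1-\kappa)}\le4H .$$

We claim that $E_k\le c_k\kappa^k+b$. If this holds up to $k$, then $\omega_t\le R\kappa^k+2b$. At the next record we thus have

$$K\omega_t^2\le2K\min\{\omega_0,R\kappa^k\}^2+4K\omega_0b\le2K\min\{\omega_0,R\kappa^k\}^2+B .$$

Since $\kappa b+2B=b$, the claim follows for $k+1$.

It remains to count the records. The gate opens at least once in every $H+1$ iterations, because a flow that has been held fixed has $\omega_t=0$. So at least $k_0=T_0/(H+1)$ pairs are recorded by time $T_0$, and $R\kappa^{k_0}\le\omega_0/2$.

- If $b\le\omega_0/4$, then $\omega_t\le\omega_0$ at all later times. The final index is then $k\ge T-T_0$, and $E_k\le4H\kappa^{T-T_0}+b$.
- If $b>\omega_0/4$, then $4H\kappa^k\le\omega_0/4<b$ for $k\ge k_0$, and $E_k\le2b$.

Both cases give the theorem. ∎

## Appendix C: Proof of Theorem 2

**Step 1: Encode a map as a game.** Let $\mathcal X$ be the set of functions $[0,1]\to[-1,1]$ with the $L^1$ distance. Put $\chi=\min\{1/2,\tanh(1/(2\lambda))\}$. Let $F:\mathcal X\to\mathcal X$ satisfy $\|F(x)\|_\infty\le\chi$.

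Take $W\equiv1$, $\mathcal A=\{\pm1\}$ and $\mathcal S=[0,1]\times\{-1,0,1\}$. The initial state is $(y,0)$ with $y$ uniform. Action $a$ moves the state $(y,b)$ to $(y,a)$.

For a measure $z$, consider the signed measure $z(\cdot\times\{1\})-z(\cdot\times\{-1\})$. Let $x_z$ be the density of its absolutely continuous part, truncated to $[-1,1]$. Then $\|x_z-x_{z'}\|_{L^1}\le\|z-z'\|_1$. The rewards are $r_1=0$ and

$$r_2((y,b),a,z)=\tfrac12+\lambda b\operatorname{artanh}\big(F(x_z)(y)\big)\in[0,1].$$

The following facts are immediate.

- The best response is uniform at step 2, and its mean action at step 1 is $F(x_z)$.
- The map $\Gamma_2$ does not depend on $F$, and $d_2=1$.
- The constant $d_1$ is at most the $L^1\to L^1$ Lipschitz constant of $F$.
- The constant $L_r$ is at most $4\lambda/3$ times the $L^1\to L^\infty$ Lipschitz constant of $F$.
- Fixed points $x^*$ of $F$ correspond to NEs, and an action-value call reveals only one value $F(x)$.

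Let $\hat x$ be the step-1 mean action of $\hat\pi$, averaged over the agents. By Jensen's inequality, $D(\hat\pi,\pi^*)\ge\|\hat x-x^*\|_{L^1}$ and $\mathrm{Res}(\hat\pi)\ge\|\hat x-F(\hat x)\|_{L^1}$.

Rademacher functions tend weakly to zero. So for finitely many given random elements $x$ of $\mathcal X$, a Rademacher function $v$ of high enough order makes all the integrals $\int xv$ as small as we wish, with probability as close to one as we wish. We call this *hiding* $v$ from these elements.

**Step 2: Prove part (a).** Choose an integer $m$ and $\eta\in(0,1/2]$ with $\kappa(1-\eta)(1-\theta^m)\ge\theta$. Split $[0,1]$ into $m$ equal blocks. Let $v_j$ be a Rademacher function rescaled to block $j\bmod m$ and zero elsewhere. Their orders increase with $j$ and are chosen below. Put

$$c_j(x)=\int xv_j,\qquad p_j=\frac{\chi(1-\theta)}m\,\theta^{j-1},\qquad t_k=\sum_{j\le k}p_j,\qquad\Sigma_j=\sum_{i<j,\ i\equiv j}p_{i+1},$$

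where congruences are modulo $m$. Define $F=\gamma\circ\psi$, where

$$\gamma(t)=m\sum_j\min\{(t-t_{j-1})_+,p_j\}\,v_j,\qquad\psi(x)=p_1+\sum_{b=1}^m\inf_{j\equiv b}\Big\{\Sigma_j+\kappa\big(c_j(x)-\eta p_j\big)_+\Big\}.$$

The $b$-th infimum is $\kappa$-Lipschitz in the restriction of $x$ to block $b$, so $\psi$ is $\kappa$-Lipschitz. The curve $\gamma$ is $1$-Lipschitz into $L^1$, is $m$-Lipschitz into $L^\infty$, and is bounded by $\chi$. Hence $d_1=\kappa$ and $L_r=4\lambda m\kappa/3$ are valid.

Let $x^*=\gamma(t_\infty)$. By orthogonality, $c_j(x^*)=p_j$. Moreover,

$$\kappa(1-\eta)p_j\ge\frac{\theta p_j}{1-\theta^m}=\sum_{i\ge j,\ i\equiv j}p_{i+1}.$$

So $\psi(x^*)\ge t_\infty$, and $F(x^*)=x^*$.

Suppose that $c_j(x)\le\eta p_j$ for all $j\ge k$. Then each infimum is unchanged if we stop it at its first index $j\ge k$, where the term equals $\Sigma_j$. It follows that $\psi(x)\le t_k$. So $F(x)$ is given by a formula $F_k(x)$ that involves only $v_1,\dots,v_k$.

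Simulate the algorithm, answering its $k$-th call $x_k$ by $F_k(x_k)$, and put $x_{T+1}=\hat x$. Then $x_k$ depends only on $v_1,\dots,v_{k-1}$ and on the randomness of the algorithm. Choose $v_1,v_2,\dots$ in turn. Hide $v_j$ from all $x_k$ with $k\le j$, with tolerance $\eta p_j$ and failure probability $2^{-j-2}$.

With probability at least $3/4$ nothing fails, and the simulation is a true run on $F$. In that case,

$$\|\hat x-x^*\|_{L^1}\ge c_{T+1}(x^*)-c_{T+1}(\hat x)\ge p_{T+1}/2=\tfrac12p_1\theta^T .$$

**Step 3: Prove part (b).** Let $F_\epsilon(x)$ be the constant function $\kappa\int x+\epsilon$, truncated to $[-\chi,\chi]$. Take $\epsilon=3\varepsilon_Q/(4\lambda)$. The game of $F_0$ is a valid estimated model for the games of both $F_\epsilon$ and $F_{-\epsilon}$. Their fixed points are the constants $\pm\min\{\chi,\epsilon/(1-\kappa)\}$. The output has the same law in both games, so the triangle inequality gives the claim.

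**Step 4: Prove part (c).** Let $\eta=1/10$ and $n=2T+2$. Let $e_j$ be the standard basis vectors, and put $u(\vartheta)=\sum_j(1-|\vartheta-j|)_+e_j$ for $\vartheta\ge1$. For $c\in\mathbb R^n$, define

$$R(c)_j=\Big(c_j-\max\big\{\eta,\max_{|i-j|\ge2}c_i\big\}\Big)_+ .$$

Two nonzero coordinates of $R(c)$ must be adjacent. So $R(c)=\varrho\,u(\vartheta)$ with $\varrho=\|R(c)\|_1$, where we take $\vartheta=1$ if $\varrho=0$. Define the probability vector

$$G(c)=\begin{cases}(1-4\varrho)e_1+4\varrho\,u(\max\{1,\vartheta-2\}),&\varrho\le1/4,\\[2pt] u\big(\max\{1,\ \vartheta-2+4\min\{4\varrho-1,1\}\}\big),&\varrho\ge1/4.\end{cases}$$

The map $G$ is Lipschitz from $\ell_\infty$ to $\ell_1$ with an absolute constant. Indeed, $R$ is $8$-Lipschitz, and the first formula is affine in $R(c)$. The second formula is bounded and Lipschitz in $(\varrho,\vartheta)$, and $\|u(\vartheta)-u(\vartheta')\|_1\ge\min\{|\vartheta-\vartheta'|,1\}$. The two formulas agree at $\varrho=1/4$.

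We claim that $\|c-G(c)\|_\infty>\eta$ whenever $G(c)$ is supported in $\{1,\dots,n\}$. Suppose not. There are two cases.

- Suppose $G(c)=u(\vartheta')$ for some $\vartheta'$. Then $R(c)$ equals $(c_j-\eta)_+$ on the support of $u(\vartheta')$ and vanishes elsewhere. Hence $\varrho\ge1-4\eta>1/2$, and so $\vartheta'=\vartheta+2$. But $u(\vartheta)$ and $u(\vartheta+2)$ have disjoint supports, which is a contradiction.
- Otherwise $0<\varrho<1/4$ and $\vartheta>3$. At $j=\lceil\vartheta\rceil$ we have $c_j>\eta$ and $G(c)_j=0$, again a contradiction.

Now take distinct Rademacher functions $v_1,\dots,v_n$ on $[0,1]$, and put

$$c_j(x)=\chi^{-1}\int xv_j,\qquad F(x)=\chi\sum_{j\le n}G(c(x))_j\,v_j .$$

This map is Lipschitz from $L^1$ to $L^\infty$ with an absolute constant. It has a fixed point by Brouwer's theorem.

If $c_j(x)\le\eta$ for all $j>p$, then $G(c(x))$ depends only on $c_1(x),\dots,c_p(x)$ and is supported in $\{1,\dots,p+2\}$. Simulate the algorithm as in Step 2, using $p=2k-2$ for $x_k$. Hide each $v_j$ from all $x_k$ with $2k-2<j$, with tolerance $\chi\eta$.

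With probability at least $3/4$, the simulation is a true run and $G(c(\hat x))$ is supported in $\{1,\dots,n\}$. The claim then gives $\|\hat x-F(\hat x)\|_{L^1}\ge\chi\eta$. ∎

## Appendix D: Proof of Theorem 3

We first solve Line 1. We then show that most of the weight is on accurate models in most episodes. Finally, we transfer this accuracy to the median and to the unobserved agents.

**Step 1: Solve the fixed-point equation.** Consider $\Psi(q)=\operatorname{med}_wQ^M[\sigma(q)]$ on the Banach space of bounded measurable functions of $(\alpha,h,s,a)$. The median is $1$-Lipschitz in the supremum norm. So $\Psi$ is continuous by Lemmas A.1–A.3.

The $\Phi$-means of the transition laws lie in a finite-dimensional ball. By Assumption 4, these laws form a totally bounded set for $\|\cdot\|_1$. Every aggregate is a sub-probability mixture of these laws and $\mu_1$, so the aggregates also lie in a fixed totally bounded set.

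As functions of $\alpha$, the aggregates are $L_W$-Lipschitz on each cell. By the Arzelà–Ascoli theorem and Lemma A.2(i), the range of $\Psi$ is totally bounded. Schauder's theorem gives a fixed point.

The map $\Psi$ depends on $w$ only through the family $\{G:w(G)\ge1/2\}$. There are finitely many such families, so $q_t$ can be chosen measurably.

**Step 2: Count the inaccurate episodes.** Condition on the past of episode $t$, and fix $M$ and an observed agent $i$. Along the trajectory of this agent, put

$$g_h=\big(y_h^M[\pi_t]-y_h^{M^*}[\pi_t]\big)(\xi_i,s_h,a_h),\qquad U=\sum_h\|g_h\|^2\le5H,$$

$$\Sigma=\sum_h\big\langle g_h,\ Y_h-y_h^{M^*}[\pi_t](\xi_i,s_h,a_h)\big\rangle .$$

The squared loss of $M$ minus that of $M^*$ is $X=U-2\Sigma$. Rewards are deterministic and $\|\Phi\|\le1$. Hoeffding's lemma, applied step by step, gives $\mathbb Ee^{x\Sigma-x^2U/2}\le1$ for all real $x$. By the Cauchy–Schwarz inequality,

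$$\mathbb Ee^{-X/8}\le\big(\mathbb Ee^{\Sigma/2-U/8}\big)^{1/2}\big(\mathbb Ee^{-U/8}\big)^{1/2}\le\exp\Big(-\frac{\mathbb EU}{22H}\Big).\tag{6}$$

The last step uses $e^{-U/8}\le1-U/(11H)$ on $[0,5H]$. For the model $M^\circ$ that attains $\epsilon_{\rm app}$, we have $U\le H\epsilon_{\rm app}^2$. Taking $x=-1/4$ gives

$$\mathbb Ee^{X/8}\le\exp(H\epsilon_{\rm app}^2).\tag{7}$$

Write $\Delta_t^i(M)=\mathbb EU$ and $\Delta_t(M)=\frac1N\sum_i\Delta_t^i(M)$. Let $X_t(M)$ be the sum of $X$ over the $N$ trajectories of episode $t$. Define

$$Z_t=\frac1{|\mathcal M|}\sum_Me^{-\frac18\sum_{u\le t}X_u(M)},\qquad\gamma_t=\sum_Mw_t(M)\Big(1-e^{-N\Delta_t(M)/(22H)}\Big).$$

We have $Z_t/Z_{t-1}=\sum_Mw_t(M)e^{-X_t(M)/8}$. By (6) and independence, this ratio has conditional mean at most $1-\gamma_t\le e^{-\gamma_t}$. Thus $\mathbb E\big[Z_Le^{\sum_t\gamma_t}\big]\le1$. Also,

$$Z_L\ge|\mathcal M|^{-1}e^{-\frac18\sum_tX_t(M^\circ)} .$$

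Using (7) and Markov's inequality twice, we get $\sum_t\gamma_t\le\ell$ with probability at least $1-\delta$.

Put $\tau=8\ell/(\zeta L)\le1$. Call episode $t$ *good* if $\gamma_t\le\tau/8$. On the event above, at most $\zeta L$ episodes are not good. Let

$$\bar\Delta=\frac{22H\tau}N=\frac{176H\ell}{\zeta NL},\qquad G_t=\{M:\Delta_t(M)\le\bar\Delta\}.$$

Since $1-e^{-\tau}\ge\tau/2$, every good episode has $w_t(G_t)\ge3/4$.

**Step 3: Pass to the median.** Fix a good episode, and write $\mu=\Gamma_2(\pi_t)$ and $Q^M=Q^M[\pi_t]$. Let $C_1=1+HL_\Phi$. For an observed agent $i$, Assumption 4 and Lemma A.2(iii) give

$$|Q_h^M-Q_h^{M^*}|\le C_1\|g_h\|+P_h^{*}\max_a|Q_{h+1}^M-Q_{h+1}^{M^*}| .$$

Unroll this inequality along the maximizing actions. The Cauchy–Schwarz inequality and the definition of $C_b$ then give, for every policy $\tilde\pi$,

$$\mathbb E^{\xi_i}_{\tilde\pi,\mu}\max_a|Q_h^M-Q_h^{M^*}|^2(s_h,a)\le HC_1^2C_b\,\Delta_t^i(M).\tag{8}$$

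For any real $v$, the models with $|x^M-v|\ge|\operatorname{med}_{w_t}x^M-v|$ have weight at least $1/2$. At least $1/4$ of this weight lies in $G_t$. Hence

$$|\operatorname{med}_{w_t}x^M-v|^2\le4\sum_{M\in G_t}w_t(M)\,|x^M-v|^2 .$$

Put $e_h^\alpha(s)=\max_a|q_{t,h}-Q_h^{M^*}|(\alpha,s,a)$, which is at most $H$ by Lemma A.2(iii). With (8), we obtain

$$\sup_{\tilde\pi}\mathbb E^{\xi_i}_{\tilde\pi,\mu}\big[e_h^{\xi_i}(s_h)^2\big]\le A_i:=4HC_1^2C_b\sum_{M\in G_t}w_t(M)\Delta_t^i(M).$$

The average $\bar A=\frac1N\sum_iA_i$ is at most $4HC_1^2C_b\bar\Delta$.

**Step 4: Pass to the unobserved agents.** Let $\alpha$ and $\xi_i$ lie in the same cell $I$. In every game their aggregates differ by at most $L_W|I|$. Lemma A.2 then gives two bounds:

- $|e_h^\alpha-e_h^{\xi_i}|\le2H\Lambda L_W|I|$.
- Under the common policy $\pi_t^\alpha$, the state laws of the two agents differ by at most $HL_PL_W|I|$ in total variation.

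With $C_2=HL_W(2\Lambda+HL_P)$, it follows that

$$\mathbb E_{\mu_h^\alpha}[e_h^\alpha]\le\sqrt{A_i}+C_2|I|,\qquad\mathbb E_{\mu_h^\alpha}[(e_h^\alpha)^2]\le A_i+2HC_2|I| .$$

Average over the observed agents in $I$, integrate over $I$, and sum over the cells. Each observed agent receives total weight at most $2/N$. Lemma A.1 and (2) now give

$$\mathrm{Res}(\pi_t)\le\frac H\lambda\big(2\sqrt{\bar A}+C_2\rho\big),\qquad\mathrm{Expl}(\pi_t)\le\frac H\lambda\big(\bar A+HC_2\rho\big).$$

These are the stated bounds. ∎

## Appendix E: Proof of Corollary 1

**Step 1: Convert the residual into a distance.** For any $\pi$, let $\mu=\Gamma_2(\pi)$ and $\pi'=\Gamma_1(\mu)$. Lemma A.3 gives $d(\mu,\Gamma_2(\pi'))\le C_F\mathrm{Res}(\pi)$. Assumption 2 gives $d(\Gamma_2(\pi'),\mu^*)\le\kappa\,d(\mu,\mu^*)$. Changing the measure from $\mu^*$ to $\mu$ gives $D(\pi,\pi')\le\mathrm{Res}(\pi)+d(\mu,\mu^*)$. Therefore

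$$d(\mu,\mu^*)\le\frac{C_F\mathrm{Res}(\pi)}{1-\kappa},\qquad D(\pi,\pi^*)\le\mathrm{Res}(\pi)+(1+d_1)\,d(\mu,\mu^*).\tag{9}$$

**Step 2: Aggregate the policies.** Take $\zeta=1/4$ in Appendix D, and let $\mathcal G$ be the set of good episodes, so that $|\mathcal G|\ge3L/4$. At each $(\alpha,h,s)$, the minimality of $\bar\pi$ and the triangle inequality give

$$(2|\mathcal G|-L)\,\|\bar\pi-\pi^*\|_1\le2\sum_{t\in\mathcal G}\|\pi_t-\pi^*\|_1 .$$

Hence $D(\bar\pi,\pi^*)\le4\max_{t\in\mathcal G}D(\pi_t,\pi^*)$, which is bounded by (9) and Theorem 3.

**Step 3: Aggregate the flows.** Let $t\in\mathcal G$ and $M\in G_t$, and let $\alpha$ and $\xi_i$ lie in a cell $I$. Under the policy $\pi_t^\alpha$, compare four MDPs in turn: those of $\alpha$ in $M$, of $\xi_i$ in $M$, of $\xi_i$ in $M^*$, and of $\alpha$ in $M^*$. By Lemma A.2(ii), the state laws in the first and the last differ in total variation by at most

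$$2HL_PL_W|I|+L_\Phi\sqrt{HC_b\Delta_t^i(M)} .$$

Averaging as in Appendix D gives $d(\Gamma_2^M(\pi_t),\Gamma_2(\pi_t))\le C(\rho+\sqrt{C_b\bar\Delta})$.

Together with (9), this shows that flows of total weight at least $9/16$ lie within a radius $r_0$ of $\mu^*$, where $r_0$ has the claimed order. The ball around $\bar\nu$ then has radius at most $2r_0$ and contains one of these flows. So $d(\bar\nu,\mu^*)\le3r_0$. ∎

## Appendix F: Proof of Theorem 4

All examples have $\mathcal S=[-1,1]$, $\mathcal A=\{\pm1\}$, uniform $\mu_1$, $r_1=0$ and $\Phi(s)=s$. The state $s_3$ is pure noise. The aggregate enters only through its total mass $z(\mathcal S)$, which does not depend on the flow. So $\Gamma_1$ is constant, $d_2=1$, and imposing a flow reveals nothing. It suffices to prove each term of the bounds separately.

**Step 1: The term $1/N$.** Let $\phi(\alpha)$ be the distance from $\alpha$ to $\{0,1/N,\dots,1\}$. Take

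$$W(\alpha,\beta)=\tfrac12+N\phi(\alpha)\phi(\beta),\qquad s_2=z(\mathcal S)-\tfrac12+\text{noise},$$

with noise uniform on $[-\frac12,\frac12]$. The graphon is $\frac12$-Lipschitz, and $z^\alpha(\mathcal S)=\frac12+\phi(\alpha)/4$. The two games have rewards $r_2(s,a)=\mathbf 1\{s>\frac12,\ a=\theta\}$, for $\theta=\pm1$.

Observed agents almost surely never exceed $\frac12$, so the data have the same law in both games. The population exceeds $\frac12$ with total mass $1/(16N)$. There the best response has mean action $\theta\tanh(1/(2\lambda))$.

So for one value of $\theta$, with probability at least $1/2$, this region contributes at least $\tanh(1/(2\lambda))/(16N)$ to both $D$ and $\mathrm{Res}$. The Pinsker and Cauchy–Schwarz inequalities on this region give $\mathrm{Expl}\ge c/N$.

**Step 2: An Assouad argument.** From now on, $r_2(s,a)=(1+s)/2$, and the noise has density $3(1-2|u|)^2$ on $[-\frac12,\frac12]$. The square root of this density has a derivative with squared $L^2$ norm $12$. So a shift by $u$ leaves a Hellinger affinity of at least $1-6u^2$.

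Under adaptive sampling, the affinity of the whole dataset is at least the product of the worst-case conditional affinities of the trajectories. If their deficits sum to at most $1/8$, the two laws of the data are within $1/2$ in total variation.

Suppose that games are indexed by bit strings, and that this holds whenever two strings differ in one bit. Under the uniform prior, any estimator gets each bit wrong with probability at least $1/4$. So for some game, it gets at least $1/8$ of the bits wrong with probability at least $1/7$.

**Step 3: The terms involving $k$.** Split $\mathcal S$ into $k$ equal intervals, and let $j(s)$ be the index of the interval containing $s$. For $\theta\in\{\pm1\}^k$, take $W\equiv1$ and

$$s_2=\epsilon\,\theta_{j(s_1)}a_1+\text{noise},\qquad\epsilon=\tfrac1{14}\sqrt{k/(NL)} .$$

Flipping one bit gives a total deficit of at most $24\epsilon^2NL/k\le1/8$. The equilibrium mean action on interval $j$ is $\theta_j\tanh(\epsilon/(2\lambda))$.

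Estimate $\theta_j$ by the sign of the average action of $\hat\pi$ on interval $j$. Each wrong bit contributes at least $\tanh(\epsilon/(2\lambda))/k$ to $D$ and to $\mathrm{Res}$. Step 2 gives the bound $c\sqrt{k/(NL)}$. The inequality $\mathrm{Expl}\ge\lambda\,\mathrm{Res}^2/(2H)$ completes part (a).

**Step 4: Unknown positions.** Let $p=\lfloor N/(5\sqrt L)\rfloor$. If $p=0$, then $L^{-1/2}<5/N$ and Step 1 suffices. Otherwise, take the single game

$$W(\alpha,\beta)=\frac{\alpha+\beta}2,\qquad s_2=a_1\big(z(\mathcal S)-\tfrac12\big)+\text{noise}.$$

The equilibrium mean action of agent $\alpha$ is $\tanh((2\alpha-1)/(8\lambda))$.

Form at least $N/4$ disjoint pairs of cells, with the cells of each pair $p$ places apart. One bit for each pair decides whether the labels of its cells are swapped. Flipping a bit shifts $2L$ trajectories by $p/(2N)$, so the total deficit is at most $3Lp^2/N^2\le1/8$. It also changes the equilibrium mean action by at least $cp/N$ throughout both cells.

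Estimate each bit by comparing the average action of $\hat\pi$ on the first cell of the pair with its two possible equilibrium values. Each wrong bit contributes at least $cp/(2N^2)$ to $D$ and to $\mathrm{Res}$. Step 2 gives an error of order $p/N$, which is of order $L^{-1/2}$. This proves part (b). ∎
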